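\documentclass[a4paper,12pt]{amsart}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{corr}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Graphs created by factorially many Hamiltonian paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_n(G)$ be the largest size of a family of Hamiltonian paths of $K_n$ in which the union of any two members contains $G$. This quantity is at most exponential for odd cycles, and it is $n^{\Theta(n)}$ for even cycles. We determine all graphs $G$ for which such factorial growth is possible when every union must contain $tG$, the disjoint union of $t$ copies of $G$, with $t$ almost linear in $n$. They are the finite subgraphs of certain explicit graphs built from free groups, and we call them woven. We prove that
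\[H_n(tG)\geq n^{\gamma n}\ \ \text{if $G$ is woven and $t\leq\gamma n$},\qquad H_n(tG)\leq\Bigl(\frac nt\log n\Bigr)^{Cn}\ \ \text{if $G$ is not woven},\]
where $\gamma,C>0$ depend only on $G$. In particular, $H_n(G)=n^{\Theta(n)}$ for every finite subgraph $G$ of the square lattice. For $t=\lceil n/\log n\rceil$ we also exhibit a graph with the intermediate growth rate $(\log n)^{\Theta(n)}$. Whether the same criterion is necessary for $t=1$ remains open.
\end{abstract}

\maketitle

\section{Introduction}

Körner, Messuti and Simonyi~\cite{kms} asked how many Hamiltonian paths one can choose in $K_n$ so that any two of them are distinguished by a prescribed subgraph of their union. The question comes from zero-error information theory, and its answer depends delicately on the subgraph.

\begin{defi}
A pair of Hamiltonian paths of $K_n$ is \emph{$G$-creating} if their union has a subgraph isomorphic to $G$. We write $H_n(G)$ for the largest size of a family in which every two distinct paths are $G$-creating, and $tG$ for the union of $t$ vertex-disjoint copies of $G$.
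\end{defi}

If $G$ is not bipartite, then no two paths of such a family have the same bipartition, so $H_n(G)\leq 2^n$. Kovács and Soltész~\cite{triangle} showed that for the triangle all balanced bipartitions can occur. Even cycles allow far larger families, as Cohen, Fachini and Körner~\cite{cfk} found for $C_4$.

\begin{thm}[Cohen--Fachini--Körner~\cite{cfk}, Harcos--Soltész~\cite{hs}]
We have
\[H_n(C_4)=n^{\frac12 n+o(n)}.\]
\end{thm}

\begin{thm}[Soltész~\cite{soltesz}, Byrne--Tait~\cite{bt}]
For every fixed $k\geq2$, we have
\[n^{\frac1k n-o(n)}\leq H_n(C_{2k})\leq n^{\left(1-\frac{2}{3k}\right)n+o(n)}.\]
\end{thm}

We refer to growth of the form $n^{\Theta(n)}$ as \emph{factorial}. The star $K_{1,4}$ also has factorial growth, by a result of Körner and Muzi~\cite{muzi}. Bipartiteness is not the whole explanation, however. Harcos and Soltész~\cite[Section~5]{hs} showed that Körner's conjecture on reversing permutations is equivalent to an exponential upper bound for $K_{2,4}$, and Lindzey has since proved that conjecture.

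\begin{thm}[Lindzey~\cite{lindzey}, Harcos--Soltész~\cite{hs}]
We have $H_n(K_{2,4})\leq 2^{O(n)}$.
\end{thm}

These results raise the general question of which graphs have factorial growth. In this paper we answer it for every graph, in the regime where the unions contain many disjoint copies of $G$. In the language of codes, this asks for a large minimum distance: two paths should remain distinguishable after many edges have been erased. The answer is given by the following class of graphs.

\begin{defi}\label{def:woven}
Let $c:\Z\to X$ be a coloring of the integers, and let $F$ be the free group on the set $X$ of colors. The \emph{weave} $\Gamma_c$ is the graph on $\Z\times F$ that is the union, over all $w\in F$, of the two-way infinite paths
\[R_w:=\bigl((a,w)\bigr)_{a\in\Z}\qquad\text{and}\qquad B_w:=\bigl((a,w\,c(a))\bigr)_{a\in\Z}.\]
A finite graph is \emph{woven} if it is isomorphic to a subgraph of some weave.
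\end{defi}

A constant coloring gives disjoint paths, an injective coloring gives $4$-regular trees, and the coloring by parity gives copies of the square lattice. Our main result is the following.

\begin{thm}\label{thm:main}
For every graph $G$ there are constants $\gamma,C>0$ such that the following holds for all large $n$.
\begin{enumerate}
\item If $G$ is woven, then $H_n(tG)\geq n^{\gamma n}$ for $1\leq t\leq\gamma n$.
\item If $G$ is not woven, then $H_n(tG)\leq\left(\frac nt\log n\right)^{Cn}$ for $1\leq t\leq n$.
\end{enumerate}
\end{thm}

\begin{corr}\label{cor:main}
Let $t=t(n)$ satisfy $t=n^{1-o(1)}$ and $t=o(n)$. Then $H_n(tG)=n^{\Theta(n)}$ if $G$ is woven, and $H_n(tG)=n^{o(n)}$ otherwise.
\end{corr}

The lower bound of Theorem~\ref{thm:main} includes the classical case $t=1$. The upper bound is trivial in that case, and we have not been able to show that every graph with factorial $H_n(G)$ is woven.

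The next proposition describes the class of woven graphs. Let $G_0$ be the following graph on $20$ vertices. Start from a $4$-cycle, attach two new vertices to each of two adjacent vertices of the cycle, and then attach three leaves to each of the four new vertices.

\begin{prop}\label{prop:examples}
The following statements hold.
\begin{enumerate}
\item A graph is woven if and only if all its components are, and this can be decided by a finite search.
\item Finite subgraphs of the square lattice and finite forests of maximum degree at most $4$ are woven.
\item Every finite graph is a minor of a woven graph.
\item A woven graph is bipartite, has maximum degree at most $4$ and minimum degree at most $2$, and contains neither $K_{2,3}$ nor $G_0$.
\end{enumerate}
\end{prop}

Thus $H_n(G)$ is factorial for all grids, and for a suitable subdivision of every cubic graph. On the other hand, the bipartite unicyclic graph $G_0$ falls on the other side of the criterion. This graph shows that the upper bound of Theorem~\ref{thm:main} can be attained up to the value of $C$, and that there is a third type of growth, strictly between exponential and factorial.

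\begin{thm}\label{thm:intermediate}
For $t=\lceil n/\log n\rceil$, we have
\[H_n(tG_0)=(\log n)^{\Theta(n)}.\]
\end{thm}

The upper bounds in \cite{hs,bt} come from counting Hamiltonian paths in dense $G$-free graphs. We work instead inside an arbitrary large family, and find two members whose union looks like a weave almost everywhere. For this we pass to a spread subfamily, as in the work of Alweiss, Lovett, Wu and Zhang~\cite{alwz} and of Kupavskii and Zakharov~\cite{kz}, and we make its intersection patterns uniform, in the spirit of Füredi~\cite{furedi}.

Sections~\ref{sec:lower} and~\ref{sec:upper} contain the proofs of the two parts of Theorem~\ref{thm:main}. Theorem~\ref{thm:intermediate} is proved in Section~\ref{sec:intermediate}, and Section~\ref{sec:remarks} discusses what remains open. The proof of Proposition~\ref{prop:examples} is given in Appendix~\ref{app}. All logarithms are natural.

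\section{The lower bound of Theorem~\ref{thm:main}}\label{sec:lower}

The constructions for even cycles in \cite{cfk,soltesz} vary a single permutation. We use one random permutation for each color of the weave. The next lemma says that random permutations locally behave like free generators, except with factorially small probability. Its proof is a version of the exposure argument of Broder and Shamir~\cite{bs}. Permutations act on the right.

\begin{lem}\label{lem:free}
Let $F$ be a finitely generated free group, and let $T\subset F$ be a nonempty finite set closed under taking prefixes of reduced words. There is a $\delta>0$ such that the following holds for all large $m$. Let the generators of $F$ act on $[m]$ as independent uniformly random permutations, and let $X_1,\dotsc,X_N\subset[m]$ be fixed disjoint sets of size $1$ or $2$. Call $j$ \emph{bad} if the map $(x,w)\mapsto xw$ is not injective on $X_j\times T$. Then the probability that at least $N/4$ indices are bad is at most $m^{-\delta N}$.
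\end{lem}

\begin{proof}
Put $\tau:=|T|$. Each point lies in at most $\tau$ of the sets $X_jT$, so each of these sets meets at most $2\tau^2$ of them, itself included. If at least $N/4$ indices are bad, then there are $s:=\lceil N/(8\tau^2)\rceil$ bad indices whose sets $X_jT$ are pairwise disjoint.

Fix $s$ indices, in one of at most $2^N$ ways, and treat them in turn. For the index $j$, reveal the points $xw$ with $x\in X_j$ and $w\in T$ in order of increasing length of $w$. Abandon the whole process if a point met for an earlier index appears, and move to the next index as soon as a point is repeated for the current one. Until one of these happens, every step asks for a value of a generator or of its inverse that has not yet been revealed. The answer is uniform on a set of at least $m-2\tau s\geq m/2$ points. Hence, given the past, the index $j$ ends with a repetition with probability at most $8\tau^2/m$. The probability in the lemma is therefore at most $2^N(8\tau^2/m)^s$, and we can take $\delta:=1/(9\tau^2)$.
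\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Proposition~\ref{prop:examples} we may add a disjoint $C_4$ to $G$, so that two $G$-creating paths are automatically distinct. We may also assume that $G\subset\Gamma_c$ has all its vertices in $[L]\times T$, where the set $X$ of colors is finite and $T$ is as in Lemma~\ref{lem:free}. Put $m:=\lfloor n/L\rfloor$, and regard $[L]\times[m]$ as a set of vertices of $K_n$.

Given permutations $\pi=(\pi_x)_{x\in X}$ of $[m]$, consider the $m$ disjoint paths
\[\bigl((a,i\pi_{c(a)})\bigr)_{a\in[L]},\qquad i\in[m],\]
and extend their union arbitrarily to a Hamiltonian path $P_\pi$. Let $\pi$ and $\pi'$ be chosen independently and uniformly at random. Let $x\in X$ act on $[m]$ as $\pi'_x\pi_x^{-1}$; these permutations are independent and uniform. If we rename the vertex $(a,i\pi_{c(a)})$ as $[a,i]$, then $P_\pi$ contains the paths $([a,i])_{a\in[L]}$ and $P_{\pi'}$ contains the paths $([a,i\,c(a)])_{a\in[L]}$. Consequently, for every $i\in[m]$,
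\[(a,w)\mapsto[a,iw]\]
is a homomorphism from $G$ to $P_\pi\cup P_{\pi'}$.

Apply Lemma~\ref{lem:free} to the $m$ singletons. Except with probability $m^{-\delta m}$, at least $m/2$ of these homomorphisms are injective. If $G$ has $h$ vertices, then each vertex of $K_n$ lies in at most $h$ of the resulting copies, so at least $m/(2h^2)$ of the copies are pairwise disjoint. Now take $\lfloor m^{\delta m/2}\rfloor$ independent samples of $\pi$. By the union bound, with positive probability every pair of the corresponding paths creates this many disjoint copies.
\end{proof}

\section{The upper bound of Theorem~\ref{thm:main}}\label{sec:upper}

By Proposition~\ref{prop:examples}(1), it suffices to treat a connected graph $G$ that is not woven. Let $h\geq2$ be its number of vertices. Implied constants in this section depend only on $h$. We shall record a Hamiltonian path through its segments of $h$ consecutive vertices.

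\begin{defi}
A \emph{point} is an element of $[h]\times[n]$, and its \emph{layer} is its first coordinate. A \emph{line system} is a partition of the points into $n$ \emph{lines}, each with one point in every layer. A \emph{link} is an unordered pair of points in different layers. We identify a line system with the set of the $\binom h2n$ links contained in its lines.
\end{defi}

Let $P$ be a line system and let $K\subset P$. The \emph{$K$-type} of a point $x$ in $P$ is the set of those pairs $\{a,b\}\subset[h]$ for which the link in layers $a$ and $b$ on the line of $P$ through $x$ belongs to $K$. For two line systems $P$ and $Q$, an \emph{alternating closed walk} of length $\ell\geq1$ is a sequence of points $x_0,x_1,\dotsc,x_\ell=x_0$ whose steps $\{x_{s-1},x_s\}$ lie alternately in $P\setminus Q$ and $Q\setminus P$, beginning with either.

\begin{defi}
A point is \emph{regular} for $P$ and $Q$ if it has the same $(P\cap Q)$-type in $P$ as in $Q$, and no alternating closed walk of length at most $h$ starts from it.
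\end{defi}

These two conditions are enough to recover a weave.

\begin{lem}\label{lem:embedding}
Suppose that the vertices of a connected graph $G'$ are at most $h$ points that are regular for $P$ and $Q$, and that every edge of $G'$ is a link of $P\cup Q$ between consecutive layers. Then $G'$ is woven.
\end{lem}

\begin{proof}
Call the lines of $P$ red and those of $Q$ blue; a line of both systems is counted once as red and once as blue. Define a bipartite graph $\mathcal T$ on the lines that meet $V(G')$ by joining a red and a blue line if they share a vertex of $G'$. It is connected and has at most $h$ edges.

Suppose that $\mathcal T$ contains a cycle, and choose a shared vertex of $G'$ for each edge of the cycle. Two consecutive chosen points lie on the same line of one system and on different lines of the other. So they form an alternating closed walk of length at most $h$, contrary to regularity. Hence $\mathcal T$ is a tree.

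Each line is partitioned by its intersections with the lines of the other system. Viewed as a partition of $[h]$, this is determined by the $(P\cap Q)$-type of any point of the line. By regularity, lines adjacent in $\mathcal T$ give the same partition, and therefore all lines of $\mathcal T$ do. Let $X$ be the set of classes of this partition, let $c(a)$ be the class of $a\in[h]$, and extend $c$ arbitrarily to $\Z$. Label each edge of $\mathcal T$ with the class in which its two lines intersect. Different edges at the same line have different labels.

Since $\mathcal T$ is a tree, we can assign to its lines elements of the free group on $X$ so that
\[w(R)=w(B)\,x\]
whenever a red line $R$ and a blue line $B$ are joined by an edge with label $x$. If $R\neq R'$ are red lines, the path between them gives
\[w(R)^{-1}w(R')=x_1^{-1}x_2x_3^{-1}\dotsm x_{2j},\qquad x_i\neq x_{i+1}.\]
This is a nonempty reduced word, so $w(R)\neq w(R')$.

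Send the vertex of $G'$ in layer $a$ on the red line $R$ to $(a,w(R))$. This map is injective. The edges on a red line $R$ are sent to edges of $R_{w(R)}$. A vertex in layer $a$ on a blue line $B$ is sent to $(a,w(B)c(a))$, so the edges on $B$ are sent to edges of $B_{w(B)}$. Thus $G'$ embeds in $\Gamma_c$.
\end{proof}

For a nonempty family $\cB$ of line systems and a set $S$ of links, let $\cB(S)$ consist of the members containing $S$, and put $\mu(S):=|\cB(S)|/|\cB|$. We say that $\cB$ is \emph{$\kappa$-spread outside $K$} if all its members contain $K$, and $\mu(S)\leq\kappa^{-|S|}$ whenever $S\cap K=\emptyset$.

Spreadness allows strong correlations: a few links of a random member may determine others. The next lemma shows that alternating walks nevertheless rarely close up. The reason is that only few links can become predictable, and the other line system is unlikely to lead the walk to one of them.

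\begin{lem}\label{lem:walk}
Let $n\geq3$ and $0<\rho\leq1/10$, and let $\cB$ be $\rho^{-h-1}$-spread outside $K$. Choose $P,Q\in\cB$ independently and uniformly at random. For every point $x_0$, the probability that an alternating closed walk of length at most $h$ starts from $x_0$ is $O(\rho\log n)$.
\end{lem}

\begin{proof}
Fix the length $\ell\leq h$ of the walk, its sequence of layers, and the system that makes the first step. There are $O(1)$ choices. By following the lines of the two systems alternately into the prescribed layers, we obtain random points $x_1,\dotsc,x_\ell$. Put
\[f_s:=\{x_{s-1},x_s\},\qquad S_s:=\{f_{s-2},f_{s-4},\dotsc\},\qquad\theta_s:=\rho^{h+1-s}.\]
As $K\subset P\cap Q$, it suffices to bound the probability of the event $E$ that $x_\ell=x_0$ and no $f_s$ lies in $K$.

Prescribing $x_1,\dotsc,x_{s-1}$ amounts to requiring that each system contains its own earlier steps. Since $P$ and $Q$ are independent, the conditional probability that the next step is a given link $f$ from $x_{s-1}$ to the prescribed layer equals
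\[\mu(f\mid S_s):=\mu(S_s\cup\{f\})/\mu(S_s).\]
Call step $s$ \emph{likely} if $\mu(f_s\mid S_s)>\theta_s$, and \emph{unlikely} otherwise. On $E$ the first step is unlikely, by spreadness. So on $E$ either the last step is unlikely, or there is an $s\geq2$ such that step $s-1$ is unlikely and step $s$ is likely. The probability that the last step is unlikely and ends at $x_0$ is at most $\theta_\ell\leq\rho$.

For the second alternative, fix $s$ and condition on $x_0,\dotsc,x_{s-2}$. This determines $S_s$, and with it the set
\[U:=\{f\notin K:\mu(f\mid S_s)>\theta_s\}.\]
Let $Z$ be a fresh uniformly random member of $\cB$. Given $S_s\subset Z$, the mean of $|Z\cap U|$ is at least $\theta_s|U|$. Jensen's inequality and spreadness yield
\[\mu(S_s)\,2^{\theta_s|U|}\leq\mathbb E\,2^{|Z\cap U|}=\sum_{S\subset U}\mu(S)\leq(1+\rho^{h+1})^{|U|}\leq e^{\rho\theta_s|U|}.\]
Since $\log2-\rho\geq1/2$, we get
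\[|U|\leq\frac{2}{\theta_s}\log\frac1{\mu(S_s)}.\]
If step $s$ is likely and lies outside $K$, then $x_{s-1}$ is one of the at most $2|U|$ points covered by $U$. The conditional probability of reaching such a point by an unlikely step $s-1$ is at most
\[2|U|\theta_{s-1}\leq4\rho\log\frac1{\mu(S_s)}.\]
Finally, $\mu(S_s)$ is at least the probability of the sequence $x_0,\dotsc,x_{s-2}$ on which we conditioned. The expectation of $\log(1/\mu(S_s))$ is therefore at most the entropy of this sequence, which is at most $h\log n$. Summing over $s$, we obtain $\mathbb P(E)\leq\rho+4h^2\rho\log n$.
\end{proof}

It remains to obtain spreadness and agreement of types at the same time.

\begin{lem}\label{lem:pair}
Let $n$ be large in terms of $h$, let $1\leq t\leq n$, and put $D:=\frac nt\log n$. Every family $\cF$ of at least $4D^{(3h+2)h^2n}$ line systems has two distinct members for which fewer than $t$ points are not regular.
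\end{lem}

\begin{proof}
Put $\kappa:=D^{2h+2}$ and $M:=\kappa D^h$. Call a pair $(\cA,J)$ \emph{tidy} if $\cA\subset\cF$ is nonempty, every member of $\cA$ contains the set $J$ of links, and each point has the same $J$-type in all members of $\cA$. The pair $(\cF,\emptyset)$ is tidy. Choose a tidy pair maximizing $|\cA|M^{|J|}$. Then choose $K\supset J$ maximizing $|\cA(K)|\kappa^{|K|}$, and put
\[\cB:=\cA(K),\qquad s:=|K\setminus J|.\]
By the second choice, $\cB$ is $\kappa$-spread outside $K$. By both choices,
\[|\cB|\geq|\cA|\kappa^{-s}\geq|\cF|M^{-|K|}\geq|\cF|M^{-h^2n}\geq4.\]

We claim that $s<t/(4h)$. Suppose not. In a member of $\cB$, each link of $K\setminus J$ adds one pair of layers to the types of the $h$ points on its line. The $J$-types are the same in all members, so the $K$-types are determined by a set of $hs$ items, each consisting of a point and a pair of layers. The number of such sets is at most
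\[\binom{h^3n}{hs}\leq\left(\frac{eh^2n}{s}\right)^{hs}\leq\left(\frac{4eh^3n}{t}\right)^{hs}<D^{hs}.\]
Hence there is a tidy pair $(\cA',K)$ with $|\cA'|>|\cB|D^{-hs}\geq|\cA|M^{-s}$. This contradicts the choice of $(\cA,J)$ and proves the claim.

Choose $P,Q\in\cB$ independently and uniformly at random. A point can have different $(P\cap Q)$-types in $P$ and $Q$ only if one of its two lines contains a link of $(P\cap Q)\setminus J$. Each such link affects at most $2h$ points. The links of $K\setminus J$ thus affect fewer than $t/2$ points, while
\[\mathbb E\,|(P\cap Q)\setminus K|=\sum_{f\notin K}\mu(\{f\})^2\leq\frac{h^2n}{\kappa}=O(t/D).\]
By Lemma~\ref{lem:walk} with $\rho=D^{-2}$, the expected number of points that start an alternating closed walk of length at most $h$ is $O(nD^{-2}\log n)=O(t/D)$. As $D\geq\log n$, Markov's inequality shows that with probability at least $1/2$ there are fewer than $t$ points that are not regular. Since $\mathbb P(P=Q)\leq1/4$, the lemma follows.
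\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Take a family of pairwise $tG$-creating Hamiltonian paths, and orient each of them as $v_1,\dotsc,v_n$. We first filter by residues, as in \cite[Section~5]{hs}. Losing a factor of at most $n(h+1)^n$, we may assume that all paths have the same first vertex, and that the position of each vertex modulo $h+1$ is the same in all of them. To a path we associate the line system with lines
\[\{(a,v_{i+a}):a\in[h]\},\qquad i\in[n],\]
where indices are read modulo $n$. Different paths give different line systems.

Consider a copy of $G$ in the union of two of the paths, with line systems $P$ and $Q$. On a cycle of this copy, the numbers of forward and backward edges are congruent modulo $h+1$. The cycle has length at most $h$, so these numbers are equal. As $G$ is connected, there is a function $\eta$ from the vertices of the copy to $[h]$ that increases by $1$ along every oriented edge. The points $(\eta(v),v)$ carry a copy of $G$ whose edges are links of $P\cup Q$ between consecutive layers. Since $G$ is not woven, Lemma~\ref{lem:embedding} shows that one of these points is not regular.

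Disjoint copies of $G$ give different points, so every pair of our line systems has at least $t$ points that are not regular. By Lemma~\ref{lem:pair},
\[H_n(tG)\leq4n(h+1)^n\left(\frac nt\log n\right)^{(3h+2)h^2n},\]
which gives the required bound.
\end{proof}

\section{Intermediate growth}\label{sec:intermediate}

The upper bound of Theorem~\ref{thm:intermediate} follows from Theorem~\ref{thm:main}(2) and Proposition~\ref{prop:examples}(4). For the lower bound, we produce a $4$-cycle at the first place where two sequences of choices differ, an idea taken from \cite[Section~2]{hs}. In a weave, every $4$-cycle continues into a chain of $4$-cycles. We prevent this by letting single vertices record all earlier choices within a small block.

\begin{proof}[Proof of the lower bound of Theorem~\ref{thm:intermediate}]
Let $n$ be large. Choose a prime $p$ between $(\log n)^{1/3}$ and $2(\log n)^{1/3}$, and put
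\[r:=p^2,\qquad N:=\lfloor n/(6r)\rfloor,\qquad m:=Nr.\]
The points and the non-vertical lines of $\mathbb F_p^2$ form a $p$-regular, $C_4$-free bipartite incidence graph $I$. Identify both its classes with $[r]$, and let $\cM$ be the set of its perfect matchings, viewed as permutations of $[r]$. By the theorem of Egorychev~\cite{egorychev} and Falikman~\cite{falikman}, a doubly stochastic $r\times r$ matrix has permanent at least $r!/r^r$. Therefore
\[(p/e)^r\leq|\cM|\leq p^r=n^{o(1)}.\]
Take six disjoint vertex sets $V_1,\dotsc,V_6$, each a copy of $[N]\times[r]$. The first coordinate of a vertex is its \emph{block}.

For $\pi\in\cM$ and $s\in[r]$, let $\pi_{<s}$ be the prefix $(\pi(1),\dotsc,\pi(s-1))$. There are at most $p^r\leq m$ prefixes. For each $b\in[N]$, choose independently a uniformly random injection $\psi_b$ from the prefixes to $V_5$. Call a word $(\pi^1,\dotsc,\pi^N)\in\cM^N$ \emph{admissible} if the $m$ vertices $\psi_b(\pi^b_{<s})$ are distinct. A given word is admissible with probability at least $m!/m^m\geq e^{-m}$, so we can fix the injections with at least $e^{-m}|\cM|^N$ admissible words. A greedy choice then gives a set $\mathcal W$ of admissible words, any two differing in at least $N/2$ coordinates, with
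\[|\mathcal W|\geq\frac{e^{-m}|\cM|^N}{2^N|\cM|^{N/2}}\geq(2e)^{-m}(p/e)^{m/2}=(\log n)^{\Omega(n)}.\]

To each word of $\mathcal W$ we associate the $m$ disjoint paths with vertices
\[(b,s)\in V_3,\qquad(b,\pi^b(s))\in V_4,\qquad\psi_b(\pi^b_{<s})\in V_5.\]
We add uniformly random perfect matchings between $V_1$ and $V_2$, between $V_2$ and $V_3$, and between $V_5$ and $V_6$. All these matchings are independent, also for different words. We extend the resulting linear forest arbitrarily to a Hamiltonian path.

Let $P$ and $Q$ be the paths of two different words. Let $b$ be a coordinate in which the words have entries $\pi\neq\sigma$, and let $s$ be least with $\pi(s)\neq\sigma(s)$. The vertices
\[u:=(b,s)\in V_3,\qquad x:=(b,\pi(s)),\ y:=(b,\sigma(s))\in V_4,\qquad v:=\psi_b(\pi_{<s})\in V_5\]
form a $4$-cycle $uxvy$ in $P\cup Q$. Define $s'$ by $\sigma(s')=\pi(s)$, so that $s'>s$. The neighbors of $x$ in $Q$ are
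\[u':=(b,s')\in V_3\qquad\text{and}\qquad v':=\psi_b(\sigma_{<s'})\in V_5,\]
and they differ from $u$ and $v$. The $P$-neighbor of $u'$ in $V_4$ is $(b,\pi(s'))$. It is not $x$, and it is not $y$ because $I$ is $C_4$-free. Since $\sigma_{<s'}$ is not a prefix of $\pi$ and $\psi_b$ is injective, the $P$-neighbor of $v'$ in $V_4$ lies outside the block $b$. We have thus found four distinct vertices of $V_4$.

Identify $V_1$ and $V_2$ with $V_3$, and $V_6$ with $V_5$, along the random matchings of $P$. The random matchings of $Q$ then become independent uniformly random permutations $\alpha:V_3\to V_2$, $\beta:V_2\to V_1$ and $\omega:V_5\to V_6$. We use the following further edges of $P\cup Q$:
\[\begin{array}{c|l}
\text{vertex}&\text{neighbors}\\ \hline
u\in V_3&u,\ u\alpha\in V_2\\
u'\in V_3&u',\ u'\alpha\in V_2\\
u\in V_2&u\alpha^{-1}\in V_3\ \text{ and }\ u,\ u\beta\in V_1\\
u\alpha\in V_2&u\alpha\in V_3\ \text{ and }\ u\alpha,\ u\alpha\beta\in V_1\\
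v'\in V_5&v',\ v'\omega\in V_6.
\end{array}\]
They complete a copy of $G_0$, with the trees attached at $u$ and $x$, provided that evaluation is injective on each of the sets
\[\{u,u'\}\times\{1,\alpha,\alpha^{-1},\beta,\alpha\beta\}\qquad\text{and}\qquad\{v'\}\times\{1,\omega\}.\]
As $b$ varies, the sets $\{u,u'\}$ are disjoint, and the vertices $v'$ are distinct by admissibility. Two applications of Lemma~\ref{lem:free} show that, except with probability $m^{-\Omega(N)}$, at least $N/4$ coordinates $b$ yield a copy of $G_0$. The number of pairs of words is at most $|\cM|^{2N}=m^{o(N)}$, so some choice of the matchings works for all pairs.

The copies in a given union have distinct vertices $u$. Since the union has maximum degree at most $4$ and $G_0$ is connected, each copy meets $O(1)$ others. Hence there are $\Omega(N)=\Omega(n/(\log n)^{2/3})$ disjoint copies, which is more than we need.
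\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{A single copy}
For the original function $H_n(G)$, we have shown that woven graphs have factorial growth, and that $H_n(G_0)\geq(\log n)^{\Omega(n)}$ although $G_0$ is not woven. We expect that the criterion does not depend on the number of copies.

\begin{conj}\label{conj:single}
If $G$ is not woven, then $H_n(G)=n^{o(n)}$.
\end{conj}

Our proof needs $t$ to be large in two places. Lemma~\ref{lem:walk} makes short alternating closed walks rare, but does not exclude them. In Lemma~\ref{lem:pair}, making the types agree costs a power of $n/s$ for each of $s$ new links, which is affordable only when many links appear at once. By Theorem~\ref{thm:intermediate}, some loss is unavoidable.

\subsection{The exponent}
The constant $\gamma$ in Theorem~\ref{thm:main} has not been optimized, and our results do not determine the exponent of any woven graph. It would be interesting to know whether $\log H_n(G)/(n\log n)$ converges for every woven graph, and whether the limit can be read off from the weaves that contain $G$.

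\appendix

\section{Proof of Proposition~\ref{prop:examples}}\label{app}

We call $\{a\}\times F$ the $a$-th layer of $\Gamma_c$, and we call the paths $R_w$ and $B_w$ red and blue lines. Left multiplication by $F$ gives automorphisms that act transitively on every layer. Put $z_a:=c(a)^{-1}c(a+1)$. The neighbors of $(a,w)$ in layer $a+1$ are $(a+1,w)$ and $(a+1,wz_a)$, so a vertex has at most two neighbors in each adjacent layer.

The lines $R_w$ and $B_{w'}$ meet exactly in the layers $a$ with $w=w'c(a)$. Hence the intersection graph of the red and blue lines is a forest: a cycle would give a relation $x_1^{-1}x_2\dotsm x_{2j}=1$ between colors with $x_i\neq x_{i+1}$.

\smallskip
(1) Subgraphs of woven graphs are woven. Conversely, woven components can be shifted into disjoint intervals of layers and given disjoint sets of colors, and then they lie in a single weave. A connected woven graph on $h$ vertices can be placed in the ball of radius $h$ around $(0,1)$. This ball is finite, and it depends only on the partition of $\{-h,\dotsc,h\}$ into color classes. So there are finitely many cases to check.

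\smallskip
(2) Let $c$ be the coloring by parity and put $z:=z_0$. Then $z_a=z$ for even $a$ and $z_a=z^{-1}$ for odd $a$. Send $(a,z^j)$ to $(a,2j+1)$ for even $a$, and to $(a,2j)$ for odd $a$. This identifies a component of $\Gamma_c$ with the graph on $\{(a,b)\in\Z^2:a+b\text{ is odd}\}$ with steps $(\pm1,\pm1)$, which is the square lattice.

If $c$ is injective, then $\Gamma_c$ is $4$-regular and two lines share at most one vertex. A cycle of $\Gamma_c$ would then give a closed non-backtracking walk in the forest of lines. So the components of $\Gamma_c$ are $4$-regular trees, and these contain every finite forest of maximum degree at most $4$.

\smallskip
(3) Color the integers by their residues modulo $3$. Consider the $2^d$ walks of length $d$ from $(0,1)$ that use red and blue edges alternately, starting with red. Three consecutive layers have different colors, so these walks follow distinct non-backtracking paths in the forest of lines. They therefore form a binary tree. Through each leaf take the line that the next step would use. These $2^d$ lines are pairwise disjoint, and they contain no other vertex of the tree.

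Shifting the layers by a multiple of $3$ is an automorphism that preserves every line. Take $2^d$ disjoint shifts of the tree. Contract each of them without its leaves, and contract a long segment of each of the $2^d$ lines. This gives $K_{2^d,2^d}$ as a minor of a finite subgraph of $\Gamma_c$, and $d$ is arbitrary.

\smallskip
(4) The parity of the layer gives a bipartition, and all degrees are at most $4$. A vertex in the highest layer of a finite subgraph has degree at most $2$ in it.

A $4$-cycle within the layers $a$ and $a+1$ would force $z_a\neq1$ and $z_a^2=1$, which is impossible in a free group. So two vertices in the same layer have at most one common neighbor in each adjacent layer. Two vertices in different layers have at most two common neighbors as well, and this excludes $K_{2,3}$.

It also follows that every $4$-cycle has the form $uxvy$, where $x=(a,w)$ and $y=(a,wz)$ with $z\neq1$, while $u$ and $v$ lie in the layers $a-1$ and $a+1$. The left multiplication taking $y$ to $x$ takes $x$ to $x':=(a,wz^{-1})$, which differs from both $x$ and $y$. It takes $u$ and $v$ to common neighbors $u'$ and $v'$ of $x$ and $x'$. Neither $u$ nor $v$ has a third neighbor in layer $a$, so $u'\neq u$ and $v'\neq v$. Thus the two neighbors of $x$ outside the cycle have a common neighbor other than $x$, and by symmetry the same holds for $y$.

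In a copy of $G_0$, one of the two adjacent cycle vertices carrying a tree is $x$ or $y$, say $x$. Its two neighbors outside the cycle have degree $4$ in $G_0$, so all their edges in $\Gamma_c$ belong to the copy. But in $G_0$ their only common neighbor is $x$. This contradiction completes the proof.\qed

\end{document}
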